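\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{The Best Way to Deal the Cards, Give or Take a Few Shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\kbar}{\overline{\kappa}_1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Conger and Howald found the leading term of the bias left in a dealt deck of
fixed size as the number of riffle shuffles tends to infinity. We give bounds
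that are uniform in the size of the deck, for every way of dealing $n$ cards
into a fixed number of equal hands. It follows that cyclic dealing needs
$\frac12\log_2 n+O(1)$ shuffles, a third of what the undealt deck needs, and
that no dealing method saves more than a bounded number of these. We also find
the order of the bias of cyclic and back-and-forth dealing after any number of
shuffles.
\end{abstract}

\section{Introduction}

When a deck is to be dealt into hands, the shuffler's job is done once all
deals are about equally likely, and this may happen long before all orderings
are. Conger and Howald \cite{CH} showed that the manner of dealing matters a
great deal. In bridge, passing from ``thirteen cards at a time'' to the usual
cyclic deal divides the bias by 13. Reversing direction after every round
divides it by 13 again.

Both factors are limits, taken as a fixed deck is shuffled more and more. They
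do not describe the moment at which a player could stop shuffling. So we ask:
``How many shuffles does cyclic dealing need?'' and ``Could a cleverer dealer
manage with far fewer?'' For a deck of $n$ cards the answers are
``$\frac12\log_2n+O(1)$'' and ``No.'' Along the way we give the theorem of
\cite{CH} a sharp error term, and find out when each of the two gains sets in.

\section{A Short History of the Problem}

We use the Gilbert--Shannon--Reeds model, in which $t$ riffle shuffles amount to
one $a$-shuffle with $a=2^t$. Bayer and Diaconis \cite{BD} proved that
$\frac32\log_2n+O(1)$ shuffles are necessary and sufficient to mix $n$ distinct
cards. That many suffice for any dealing method, and we know of no smaller bound
in the literature for cyclic dealing.

Conger and Viswanath \cite{CV1,CV2} took up repeated cards and dealt hands. They
showed that the transition probabilities are \#P-complete in general, and they
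estimated the bias in bridge by experiment. Assaf, Diaconis and Soundararajan
\cite{ADS} found asymptotics for the separation distance of a sorted deck with
repeated cards, but their formulas do not cover bridge hands. Conger and Howald
\cite{CH} gave the expansion \eqref{eq:CH} below and asked how large $a$ must be
before it can be trusted. Bal\'azs and Szab\'o \cite{BS} extended the
first-order calculation to dealt decks with repeated cards. See
\cite[Chapter 4]{DF} for a survey. The quantity $\frac12\log_2n$ also appears in
work of Alon, Berman and Kleitman \cite{ABK}, as an upper bound for the number of
shuffles that make every two-handed deal \emph{possible}.

Several of our tools have ancestors. Section~\ref{sec:replace} uses a complex
variant of the signed de Finetti representations of Jaynes and others (see
\cite{JKY}). The series and its logarithm in Section~\ref{sec:large} go back to
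Chen \cite{Chen}. The Fourier integral in Section~\ref{sec:two} is of the kind
used by McKay, Isaev and others to count Eulerian orientations \cite{Isaev,IMZ}.
Our way of comparing it with a Gaussian integral was suggested by the work of
Han and Niles-Weed on permutation mixtures \cite{HNW}.

\section{Dealing Methods and Their Bias}

Fix the number $k\ge2$ of players, and let $n=ks$. As in \cite{CH}, a
\textbf{dealing method} is a word $D'\in[k]^n$ with $s$ copies of each letter:
position $i$ of the shuffled deck goes to player $D'(i)$. A \textbf{deal} is one
of the $N$ reorderings $D$ of $D'$: the card that started in place $p$ goes to
player $D(p)$. Write $\pr_a(D\to D')$ for the probability of the deal $D$ after
an $a$-shuffle, $U$ for the uniform distribution on deals, and $\norm{\pr_a-U}$
for the variation distance.

We use two standard descriptions of the random deal \cite{BD}.
\begin{itemize}
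\item \emph{Labels.} Give the positions $i$ independent uniform labels
$\ell_i\in\{0,\dots,a-1\}$, and list the letters $D'(i)$ in lexicographic order
of $(\ell_i,i)$.
\item \emph{Points.} Let $X_1<\dots<X_n$ be $n$ independent uniform points of
$[0,a)$, sorted. If $X_p$ has the $i$th smallest fractional part, put
$D(p)=D'(i)$.
\end{itemize}
An $ab$-shuffle is a $b$-shuffle followed by an $a$-shuffle, so
\begin{equation}\label{eq:mono}
\norm{\pr_{ab}-U}\le\norm{\pr_a-U}.
\end{equation}

Let $W(D,u,v)$ be the number of adjacent occurrences of $uv$ in $D$ minus that
of $vu$. Let $Z(D',u,v)$ be the same difference with all pairs of positions
counted, adjacent or not. For equal hands, the main theorem of \cite{CH} says
that
\begin{equation}\label{eq:CH}
\pr_a(D\to D')=\frac1N+\frac{c_1(D,D')}a+O(a^{-2}),
\end{equation}
where $c_1(D,D')=\frac{n}{2Ns^2}\sum_{u<v}W(D,u,v)Z(D',u,v)$ and the implied
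constant depends on the deck. Hence $\norm{\pr_a-U}=\kbar/a+O(a^{-2})$, with
$\kbar=\frac12\sum_D|c_1(D,D')|$.

Define the \textbf{unevenness} $\Delta$ of $D'$ to be the least number
$\Delta\ge1$ such that every interval $I$ of positions contains each letter
between $|I|/k-\Delta$ and $|I|/k+\Delta$ times. Cyclic dealing has $\Delta=1$
and back-and-forth dealing has $\Delta\le2$. Throughout, $C$ and $c$ are positive
constants that depend only on $k$ and may change from line to line. We write
$x\asymp y$ for $cy\le x\le Cy$.

\begin{theorem}\label{thm:upper}
For every dealing method and every $a\ge1$,
\[
\norm{\pr_a-U}\le C\,\frac{\Delta\sqrt n}{a}
\]
and
\[
\sum_D\Bigl|\pr_a(D\to D')-\frac1N-\frac{c_1(D,D')}a\Bigr|
\le C\,\frac{\Delta n^{3/2}+\Delta^2n}{a^2}.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For every dealing method and every $a\ge1$,
\[
\norm{\pr_a-U}\ge1-C(a/\sqrt n)^{1/2}.
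\]
\end{theorem}

So for any fixed tolerance in $(0,1)$, \emph{the best dealing method needs
$\frac12\log_2n+O(1)$ riffle shuffles, and so does cyclic dealing.} The error
bound stated in \cite{CH} is of order $n^3/a^2$ for large $a$, whatever the
method. For cyclic or back-and-forth dealing Theorem~\ref{thm:upper} gives
$n^{3/2}/a^2$. The next result shows that this cannot be improved, and neither
can the first bound of Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:sharp}
\textup{(a)} Let $k\ge3$, let $d$ divide $s$, and deal cyclically $d$ cards at a
time, so that $D'=(1^d2^d\cdots k^d)^{s/d}$. Then for all $a\ge1$,
\[
\norm{\pr_a-U}\asymp\min(1,\,d\sqrt n/a).
\]
\textup{(b)} For every dealing method with $n\ge n_0(k,\Delta)$,
\[
\norm{\pr_a-U}\asymp
\begin{cases}\min(1,\sqrt n/a)&\text{if }a\le n,\\
\kbar/a+n^{3/2}/a^2&\text{if }a\ge n,\end{cases}
\]
with constants that depend only on $k$ and $\Delta$.
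\end{theorem}

Here is an informal reason to expect $\sqrt n$. The point $X_p$ lies within about
$a/\sqrt n$ of $ap/n$. If this is small, we know roughly where in the shuffled
deck each card lands. We can then check that every stretch of the deck was shared
out as $D'$ prescribes, a test that a uniform deal will fail. If $a/\sqrt n$ is
large, the same constraints hold, but we no longer know to which cards they
apply. The work lies in showing that this ignorance is enough.

Put $\Lambda(D)=N\pr_a(D\to D')$ and let $\norm{\cdot}_U$ be the norm of
$L^2(U)$. We will prove the following.

\begin{proposition}\label{prop:L2}
There are constants $C_0,C_1$ such that, with $a_0=C_0(n+\Delta\sqrt n)$:

\textup{(a)} $\norm{Nc_1}_U\le C\Delta\sqrt n$, and for $a\ge a_0$,
\[
\norm{\Lambda-1}_U\le C\Delta\sqrt n/a,\qquad
\norm{\Lambda-1-Nc_1/a}_U\le C\Delta\sqrt n\,a_0/a^2.
\]

\textup{(b)} For $C_1\Delta\sqrt n\le a<a_0$ there is a function $\tilde\Lambda$
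with $\ex_U|\Lambda-\tilde\Lambda|\le n^{-10}$ and
$\norm{\tilde\Lambda-1}_U\le C\Delta\sqrt n/a$.
\end{proposition}

This implies Theorem~\ref{thm:upper}. The first bound there is trivial for
$a<C_1\Delta\sqrt n$. For $a<a_0$ the second follows from the first and the bound
on $Nc_1$.

\section{Dealing with Replacement}\label{sec:replace}

A shuffle uses each position exactly once. We begin by trading this constraint
for random complex weights. We need one remark: if $b_1,\dots,b_J$ are real and
$|b_j|\le B^j$, there is a random variable $t$ with $|t|=3B$ and $\ex t^j=b_j$
for $j\le J$. Just give its argument the density
$(1+2\sum_jb_j(3B)^{-j}\cos j\phi)/2\pi$.

Let $w$ be a stretch of $D'$ of length $L$, in which each letter $v$ occurs
$L_v\ge L/2k$ times. Divide $[0,1]$ into $L$ equal \textbf{slots}, one for each
position of $w$. Take independent $\eta_i=2e^{\mathrm i\phi_i}$, where $\phi_i$
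has density $(1+\cos\phi)/2\pi$. Then $\ex\eta_i=1$ and $\ex\eta_i^j=0$ for
$j\ge2$. Independently take $t_v$ with $|t_v|=3e$ and
$\ex t_v^j=L_v^j(L_v-j)!/L_v!$ for $j\le L_v$; these numbers are at most $e^j$.
Define
\[
\rho_v=\frac L{L_v}\bigl(1+t_v(\eta_i-\bar\eta_v)\bigr)
\quad\text{on slot $i$ if $w_i=v$,}
\]
and $\rho_v=0$ elsewhere, where $\bar\eta_v$ is the average of $\eta$ over the
slots of $v$. Then $|\rho_v|\le C$ and $\int\rho_v=1$.

\begin{lemma}\label{lem:finetti}
Let $u\in[k]^r$ contain each $v$ at most $L_v$ times. Choose uniformly an
injection $\pi$ with $w_{\pi(j)}=u_j$, and then a uniform point $x_j$ in slot
$\pi(j)$ for each $j$. The density of $(x_1,\dots,x_r)$ is
$\ex\prod_j\rho_{u_j}(x_j)$.
\end{lemma}

\begin{proof}
Different letters are independent, so suppose all $u_j=v$. Let $h_j$ be functions
on the slots of $v$, with means $\bar h_j$, and put $h_j^\circ=h_j-\bar h_j$.
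Then $\int\rho_vh_j=\bar h_j+(t_v/L_v)\sum_i\eta_ih_j^\circ(i)$. For any set $J$
of indices,
\[
\ex\prod_{j\in J}\frac{t_v}{L_v}\sum_i\eta_ih_j^\circ(i)
=\frac{(L_v-|J|)!}{L_v!}\sum_{\text{distinct }i_j}\ \prod_{j\in J}h_j^\circ(i_j)
=\ex\prod_{j\in J}h_j^\circ(\pi(j)).
\]
Expanding gives $\ex\prod_j\int\rho_vh_j=\ex\prod_jh_j(\pi(j))$.
\end{proof}

Let $\mu$ denote the uniform measure on $[k]$ or on any power of it. Fix a real
orthonormal basis $f_0=1,f_1,\dots,f_{k-1}$ of $L^2(\mu)$, and put
$f=(f_1,\dots,f_{k-1})$. For $u\in[k]^m$ define
\[
F(u)=m!\int_{x_1<\dots<x_m}\prod_j\rho_{u_j}(x_j)\,dx
=\sum_\alpha\hat F(\alpha)\prod_jf_{\alpha_j}(u_j).
\]
The \textbf{degree} $|\alpha|$ is the number of nonzero $\alpha_j$. Write the
part of degree one as $\sum_jc_{m,j}\cdot f(u_j)$. The average of $F$ over the
reorderings of $u$ is $1$. Hence $\hat F(0)=1$ and $\sum_jc_{m,j}=0$.

\begin{lemma}\label{lem:coeff}
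\textup{(a)} There are random variables $\delta\in[0,1]$ and $\xi\ge0$, with
$L\delta^2\le C(\Delta+\xi)$ and $\pr(\xi>x)\le e^{-x}$, such that for all $m$
and $\alpha$,
\[
|\hat F(\alpha)|\le(C^m\delta)^{|\alpha|},\qquad
|\hat F(\alpha)|\le C^m\delta^{\min(|\alpha|,2)}.
\]
\textup{(b)} If $\Delta\le\sqrt L$, then $|c_{m,j}|\le C^m\delta_1$ for a random
variable $\delta_1$ with $\ex e^{cL\delta_1^2}\le2$. Also
$|\ex c_{m,j}|\le C^m\Delta/L$ for $m\le L/4k$.
\end{lemma}

\begin{proof}
Put $\gamma_i=k^{-1}\sum_vf_i(v)\rho_v$, so that $\hat F(\alpha)$ is $m!$ times
the iterated integral of $\gamma_{\alpha_1},\dots,\gamma_{\alpha_m}$. In
particular $|\hat F(\alpha)|\le C^m$. Let $1_v$ be the indicator of the slots of
$v$, and put
\[
y_v(x)=\int_0^x(1_v-1/k),\qquad \sigma_v=1_v\,(\eta-1),\qquad
\delta_1=\frac\Delta L+\max_{v,x}\Bigl|\int_0^x\sigma_v\Bigr|.
\]
Then $|y_v|\le2\Delta/L$. Each $\gamma_i$ is a linear combination of $1$, the
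$y_v'$ and the $\sigma_v$, with bounded random coefficients. For $i\ne0$ the
coefficient of $1$ is $O(\delta_1)$. By Hoeffding's maximal inequality,
$\delta_1-\Delta/L$ is subgaussian on the scale $L^{-1/2}$.

(a) Fix $q\ge2$ and put $\vartheta=\sqrt{(\Delta+q)/L}$. We claim that
\begin{equation}\label{eq:moment}
\norm{\hat F(\alpha)}_q\le(C^m\vartheta)^{|\alpha|}.
\end{equation}
We may assume $m\vartheta\le1$, since otherwise the trivial bound suffices.
Let $I_0=1$ and $I_j(x)=\int_0^xI_{j-1}e_j$, where each $e_j$ is $1$, some
$y_v'$, or some $\sigma_v$. Put $\nu_j=1/m$ in the first case and
$\nu_j=\vartheta$ in the others. We show by induction that
\[
\norm{I_j(x)}_{2q}\le e^{mx}\prod_{i\le j}(C\nu_i).
\]
If $e_j=1$, integrate $e^{mx}$. If $e_j=y_v'$, write
$I_j=I_{j-1}y_v-\int y_vI_{j-2}e_{j-1}$, and use
$|y_v|\le2\vartheta^2\le2\nu_{j-1}\nu_j$. If $e_j=\sigma_v$, replace $I_{j-1}$ in
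each slot by its value at the left end of the slot. The error is at most
$C/L\le C\nu_{j-1}\nu_j$ times the bound for $I_{j-2}$. What remains is a sum of
at most $L$ martingale differences $d_i$. The inequality
$\norm{\sum d_i}_{r}^2\le Cr\sum\norm{d_i}_{r}^2$ for $r\ge2$ \cite{Rio} bounds
it by $C\sqrt{q/L}$ times the bound for $I_{j-1}$. This completes the induction.

Now expand the $\gamma_{\alpha_j}$. Each nonzero $\alpha_j$ supplies either a
nonconstant $e_j$ or a coefficient whose $L^{2qm}$ norm is at most
$C\sqrt m\,\vartheta$. H\"older's inequality gives
$\norm{\hat F(\alpha)}_q\le m!\,C^mm^{-m}(m\vartheta)^{|\alpha|}$, which proves
\eqref{eq:moment}.

Let $\delta$ be the supremum of $C_*^{-m}|\hat F(\alpha)|^{1/|\alpha|}$ over all
$m$ and $\alpha\neq0$, with $C_*$ a large constant. Then $\delta\le1$. Markov's
inequality and a union bound give $\pr(\delta>e\vartheta)\le e^{-q}$ for every
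$q\ge2$. This proves the first bound. The second follows by interpolating with
$|\hat F(\alpha)|\le C^m$.

(b) With $\tau(x)=\int_0^x\gamma_0$, the $i$th coordinate of $c_{m,j}$ is
\[
m\binom{m-1}{j-1}\int_0^1\gamma_i\,\tau^{j-1}(1-\tau)^{m-j}.
\]
Integration by parts bounds this by $C^m\delta_1$. Next, suppose $v$ occurs $m_v$
times in $u$. By Lemma~\ref{lem:finetti}, $\ex F(u)$ is $m!$ times the number of
occurrences of $u$ as a subsequence of $w$, divided by
$\prod_vL_v!/(L_v-m_v)!$. Replacing the letter indicators by $1/k$ one at a time
shows that this number of occurrences is
$k^{-m}\binom Lm+O\bigl(m\Delta\binom L{m-1}\bigr)$. Hence
$\ex F(u)=1+O(C^m\Delta/L)$.
\end{proof}

\section{More Packets than Cards}\label{sec:large}

\emph{Proof of Proposition~\ref{prop:L2}(a).}
Take $w=D'$. Form the series $\mathsf S=\sum_uF(u)\,u/|u|!$ in noncommuting
letters, where $|u|$ is the length of the word $u$, and write
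$\log\mathsf S=\sum_uR(u)\,u$. For a permutation $\pi$, the number
$a^n\pr_a(\pi)$ counts the cuts of the deck into $a$ possibly empty packets on
each of which $\pi$ increases. By Lemma~\ref{lem:finetti}, then, $\Lambda(D)$ is
$n!a^{-n}$ times the expected coefficient of $D$ in
$\mathsf S^a=\exp(a\log\mathsf S)$.

Take an independent $t$ with $|t|=3$ and $\ex t^j=n!/((n-j)!\,n^j)$ for $j\le n$,
and put $z=tn/a$. Expanding the exponential gives
\[
\Lambda=\ex\Phi_n,\qquad\Phi_p(D)=\sum\prod_iz^{|u_i|-1}R(u_i),
\]
where the sum is over all ways to cut $D(1)\cdots D(p)$ into nonempty words
$u_i$. This is a polynomial in $1/a$, and we let $a$ be any complex number with
$|a|\ge a_0$. Then $|z|$ is small.

We have $R=1$ on single letters. If the letters are allowed to commute,
$\mathsf S$ becomes the exponential of their sum. So on words of length $m\ge2$
the function $R$ has no constant term, and its part of degree one,
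$\sum_jr_{m,j}\cdot f(u_j)$, has $\sum_jr_{m,j}=0$. By Lemma~\ref{lem:coeff},
$|r_{m,j}|\le C^m\delta$, and the rest of $R$ is at most $C^m\delta^2$.

Let $T$ be the Markov operator that resamples each letter from $\mu$ with
probability $\frac12$. Whatever $D$ is, the resampled word has $s$ copies of each
letter with probability $O(n^{-(k-1)/2})$. Hence $T(dU/d\mu)\le C$, and
$\norm{T\Phi}_U\le C\norm\Phi_\mu$ for every $\Phi$ by Jensen's inequality. Since
$T$ multiplies the part of degree $r$ by $2^{-r}$, the function $T^{-1}R$ has all
the properties just listed for $R$. It therefore suffices to bound
$\norm{\Phi_n-1}_\mu$ using only those properties.

Sorting by the last word of length at least two, we get
\[
\Phi_p-1=\sum_{m\ge2}z^{m-1}\sum_{i=0}^{p-m}\Phi_i\,R\bigl(D(i+1)\cdots D(i+m)\bigr).
\]
Put $b_p=\max_{i\le p}\norm{\Phi_i}_\mu$. Then
$\norm{\Phi_i-\Phi_{i-1}}_\mu\le C|z|\delta b_{i-1}$. Fix $m$. The part of $R$ of
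degree at least two gives $m$ sums of martingale differences, one for each
residue of $i$ modulo $m$. Their total norm is at most
$C^m\delta^2(\sum_{i<p}b_i^2)^{1/2}$. The part of degree one is the martingale
\[
\sum_qf(D(q))\cdot\sum_jr_{m,j}\Phi_{q-j}.
\]
For all but $2m$ values of $q$ the inner sum runs over every $j\in[m]$. We may
then replace $\Phi_{q-j}$ by $\Phi_{q-j}-\Phi_{q-1}$, so the inner sum has norm at
most $C^m\delta^2b_{q-1}$. Altogether,
\[
\norm{\Phi_p-1}_\mu\le C|z|\Bigl(\delta^2\bigl(\textstyle\sum_{i<p}b_i^2\bigr)^{1/2}+\delta b_p\Bigr).
\]
Gronwall's inequality gives $b_n\le C\exp(C|z|^2n\delta^4)$, and so
\[
\norm{\Phi_n-1}_\mu\le C|z|(\sqrt n\,\delta^2+\delta)\exp(C|z|^2n\delta^4).
\]
Now $\sqrt n\,\delta^2+\delta\le C(\Delta+\xi)/\sqrt n$. Since $\delta\le1$, we
also have $n\delta^4\le C(\Delta^2/n+\xi)$. Taking expectations gives
$\norm{\Lambda-1}_U\le C\Delta\sqrt n/|a|$ for all complex $|a|\ge a_0$, provided
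$C_0$ is large. By \eqref{eq:CH} the coefficient of $1/a$ in $\Lambda$ is $Nc_1$.
The other two bounds follow from the Schwarz lemma on the disc
$|1/a|\le1/a_0$. \qed

\section{Fewer Packets than Cards}

We now prove Proposition~\ref{prop:L2}(b). Take $C_1\ge2C_0$, so that $a<2C_0n$.
Fix a small constant $\eps_0$, and choose an integer $M\ge2$ for which
$\eps=n/(aM)$ lies in $[\eps_0/2,\eps_0]$. Put
\[
\lambda=n/a=\eps M,\qquad L=n/M=\eps a,\qquad K=L/M=L^2/n.
\]
We choose $\eps_0$ first and $C_1$ afterwards, so that $n$ and $K/\Delta^2$ are as
large as we like. In particular $M\le\sqrt n\le L$ and $\Delta\le\sqrt L$.
Constants do not depend on $\eps_0$ until Section~\ref{sec:average}. Our goal is
$\norm{\tilde\Lambda-1}_U^2\le C\Delta^2/K$.

\subsection{Cells and Blocks}

Use the description by points, and cut $[0,a)$ into \textbf{cells} of length
$1/M$. A \textbf{block} is a class of cells modulo $1$, so there are $M$ blocks.
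Let $G$ record the number of points in each cell. It determines the block $b(p)$
of each card $p$ and the number $L_b$ of cards in each block. It also determines
the \textbf{type} of each card, which is $t=(m,j)$ for the $j$th of the $m$ cards
in a cell. Give this type the weight $\omega_t=C_2^m$, where $C_2$ is a large
constant. For a card $p$ of type $t$ put $\omega_p=\omega_t$ if $m\ge2$, and
$\omega_p=0$ if $m=1$.

Call $G$ \textbf{good} if for every block $b$:
\begin{enumerate}
\item[(i)] $L/2\le L_b\le2L$, and at least $L/8$ of its cards come from the top
quarter of the deck;
\item[(ii)] $\sum_{p\in b}\omega_p^{20}\le C\eps L$.
\end{enumerate}
The cell counts are independent Poisson$(\eps)$ variables conditioned on an event
of probability at least $c/\sqrt n$. Before conditioning, the sum in (ii) has
$a\ge\sqrt n$ independent terms, each with mean $O(\eps^2)$ and with all moments
finite. A high moment bound for (ii) and Chernoff's bound for (i) show that $G$
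is good with probability at least $1-n^{-11}$. A good $G$ has no cell with more
than $C\log n$ cards. Let $\tilde\Lambda$ be the density, relative to $U$, of the
deal conditioned on $G$ being good.

Given $G$, block $b$ is assigned a stretch of $D'$ of length $L_b$. Its cards are
matched with those positions by a uniform bijection that increases on each cell,
independently of the other blocks. Apply Section~\ref{sec:replace} independently
to each stretch. By Lemma~\ref{lem:finetti}, the deal has conditional density
\[
\Lambda_G(D)=\prod_b\frac{1_{\mathcal C_b}(D)}{\mu(\mathcal C_b)}\
\ex\prod_{\text{cells}}F(D|_{\text{cell}})
\]
relative to $\mu$. Here $\mathcal C_b$ is the event that the cards of $b$ carry
the same multiset of letters as its stretch. Put
$V(x)=k^{k/2}(2\pi x)^{-(k-1)/2}$. By Stirling's formula,
\begin{equation}\label{eq:stirling}
\mu(\mathcal C_b)=V(L_b)e^{O(\Delta^2/L)},\qquad Nk^{-n}=V(n)e^{O(1/n)}.
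\end{equation}

We next write each $F$ as an average of products. In a cell of block $b$ with
$m\ge2$ cards, let $z_{j,i}=C_3^m\delta_be^{\mathrm i\phi_{j,i}}$ for $j\in[m]$
and $i\in[k-1]$. Given the $\rho$'s, let the angles have density
\[
1+2\re\sum_{\alpha\ne0}\hat F(\alpha)(C_3^m\delta_b)^{-|\alpha|}
\prod_{j:\alpha_j\ne0}e^{-\mathrm i\phi_{j,\alpha_j}}
\]
relative to Haar measure, independently for different cells. This density is
positive for large $C_3$ by Lemma~\ref{lem:coeff}(a), and it gives
$F(u)=\ex[\prod_j(1+z_j\cdot f(u_j))\mid\rho]$. Put $z_p=0$ for a card alone in
its cell. Then
\begin{equation}\label{eq:product}
\Lambda_G(D)=\prod_b\frac{1_{\mathcal C_b}(D)}{\mu(\mathcal C_b)}\
\ex\prod_p\bigl(1+z_p\cdot f(D(p))\bigr),
\end{equation}
and $\sqrt m\,|z_p|\le\omega_p\delta_{b(p)}$ for a card in a cell of size $m$, if
$C_2$ is large.

The conditional mean $\bar z_p=\ex[z_p\mid\rho]$ is the coefficient $c_{m,j}$ of
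the block and type of $p$. Let $A_{b,t}$ be the set of cards with block $b$ and
type $t$. Let $B$ be the matrix with one column for each card and with the rows
\[
\omega_t\bigl(1_{A_{b,t}}-1_{A_{b,(m,1)}}\bigr),\qquad t=(m,j),\quad m\ge2,
\quad A_{b,t}\ne\emptyset.
\]
By (ii), $\norm B_{\rm op}^2\le C\eps L$. Since $\sum_jc_{m,j}=0$, we have
$\bar z=B^{\mathsf T}x$, where $x$ has the entries $c_{m,j}/\omega_t$. The parts
of $x$ that belong to different blocks are independent. By
Lemma~\ref{lem:coeff}(b), each has norm at most $C\delta_1$ and a mean of norm at
most $C\Delta/L$. Hence, for every complex vector $y$,
\begin{equation}\label{eq:subg}
\ex\exp\re(y\cdot x)\le\exp(C\Delta^2/K+C|y|^2/L).
\end{equation}

\subsection{Comparing Two Shuffles}\label{sec:two}

Let $G$ and $G'$ be independent and good, and mark the objects belonging to $G'$
with primes. Then
\[
\norm{\tilde\Lambda}_U^2=\ex\,\RR,\qquad\text{where }
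\RR=Nk^{-n}\,\ex_\mu[\Lambda_G\Lambda_{G'}].
\]
Think of card $p$ as an edge joining $b(p)$ to $b'(p)$, and let $n_{bb'}$ count
the edges from $b$ to $b'$. For $y,y'\in\mathbb R^M$ put
$\nabla(y,y')_p=y_{b(p)}-y'_{b'(p)}$. Let $S_0$ be the matrix of the form
$\sum_{b'}L'_{b'}(y'_{b'}-\bar y')^2$, where
$\bar y'=\sum_{b'}L'_{b'}y'_{b'}/n$. Two numbers will control $\RR$. The first is
the largest $g\in[0,1]$ for which $|\nabla(y,y')|^2\ge g\ip{y',S_0y'}$ for all
$y,y'$. The second is
\[
H=\frac1{L^2}\Bigl(\sum_{b,b'}\Bigl(n_{bb'}-\frac{L_b}M\Bigr)^2
+\norm{B\nabla}_\HS^2+\norm{B'\nabla}_\HS^2+\norm{BB'^{\mathsf T}}_\HS^2\Bigr).
\]

\begin{lemma}\label{lem:overlap}
We always have $\RR\le n^{C(1+H)}$. If $g\ge n^{-1/10}$, then
\[
\RR\le\exp\bigl(C(\Delta^2/K+H)\log(2/g)\bigr).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Fourier inversion.} Write $1_{\mathcal C_b}$ as the average of
$\prod_{p\in b}e^{\mathrm i\theta_b(D(p))}$, times a factor of modulus one, over
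$\theta_b\in(\mathbb R/2\pi\mathbb Z)^k$. Do the same for $G'$ with
$-\theta'_{b'}$. Let $Y_b$ be the Hermitian matrix with entries
$k^{-1}e^{\mathrm i(\theta_b(u)-\theta_b(v))}$. These matrices form a smooth torus
$\TT$ of dimension $k-1$ in the unit sphere of the Hilbert--Schmidt norm.
Integrals over $\TT$ will use the Haar probability measure. Abbreviate
$\nabla(Y,Y')$ to $\nabla Y$.

For fixed $\theta,\theta',z,z'$, the average over $D$ of the products in
\eqref{eq:product} splits into one factor for each card:
\[
A_p=\varphi_p+\psi_p\cdot(z_p+z_p')+z_p\cdot\Gamma_pz_p'.
\]
Here $\varphi_p,\psi_p,\Gamma_p$ are the $\mu$-averages of
$e^{\mathrm i(\theta_{b(p)}-\theta'_{b'(p)})}$ against $1$, $f$ and
$ff^{\mathsf T}$. We have $|\psi_p|^2=1-|\varphi_p|^2=\frac12|\nabla Y_p|^2$. Put
$\tilde\psi_p=\bar\varphi_p\psi_p$ and $\tilde\Gamma_p=\bar\varphi_p\Gamma_p$.
From $|A|\le\exp\frac12(|A|^2-1)$ we get
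\begin{multline*}
\log|A_p|\le-\tfrac14|\nabla Y_p|^2
+\re\bigl(\tilde\psi_p\cdot(z_p+z'_p)+z_p\cdot\tilde\Gamma_pz'_p\bigr)\\
+C|\psi_p|^2(|z_p|^2+|z_p'|^2)+C|z_p|^2|z_p'|^2 .
\end{multline*}

\emph{Step 2: averaging over $z$ and $z'$.} First average over the angles, one
cell at a time, using Hoeffding's lemma. This replaces $z,z'$ by
$\bar z,\bar z'$ in the middle term. All the errors are bounded by
\[
C\sum_p\bigl(|\psi_p|^2\omega_p^2\delta_{b(p)}^2+\omega_p^4\delta_{b(p)}^4\bigr)
\]
plus the same sum with primes. Now separate the two error sums, the two linear
terms and the bilinear term by H\"older's inequality.

By (ii), Lemma~\ref{lem:coeff}(a) and the smallness of $\eps$, the first error
sum contributes at most
\[
\exp\Bigl(\frac{C\Delta}L\sum_p\omega_p^2|\psi_p|^2+\frac{C\Delta^2}K\Bigr).
\]
Here we used $L\delta^4\le C\Delta^2/L+C\min(\xi^2/L,\xi)$.

By \eqref{eq:subg}, the linear term $\tilde\psi\cdot B^{\mathsf T}x$ contributes
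at most $\exp(C\Delta^2/K+C|B\tilde\psi|^2/L)$. Now
\[
\tilde\psi_p=-\sum_{u,v}f(u)\,(Y_{b(p)})_{uv}\,\overline{(\nabla Y_p)_{uv}}
\]
is a real-linear function of $\nabla Y_p$ whose coefficients depend only on
$b(p)$. Each row of $B$ is supported in one block, so
$|B\tilde\psi|\le C|B\nabla Y|$. The primed terms are handled in the same way.

The bilinear term is $x\cdot\mathcal Ax'$, with
$\mathcal A=B\tilde\Gamma B'^{\mathsf T}$. We have
$\norm{\mathcal A}_{\rm op}\le C\eps L$. Also
$\norm{\mathcal A}_\HS\le C\norm{BB'^{\mathsf T}}_\HS$, because $\tilde\Gamma_p$
depends only on $(b(p),b'(p))$. Apply \eqref{eq:subg} to $x$, write the resulting
factor $\exp(C|\mathcal Ax'|^2/L)$ as a Gaussian average of exponentials of linear
forms, and apply \eqref{eq:subg} to $x'$. The contribution is at most
\[
e^{C\Delta^2/K}\det(I-C\mathcal A^*\mathcal A/L^2)^{-1}\le e^{C\Delta^2/K+CH}.
\]

Combining these bounds with \eqref{eq:stirling}, we obtain
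\begin{equation}\label{eq:integral}
\RR\le\frac{V(n)\,e^{C\Delta^2/K+CH}}{\prod_bV(L_b)\prod_{b'}V(L'_{b'})}
\int_{\TT^{2M}}\exp\bigl(-\tfrac14\ip{\nabla Y,(I-E)\nabla Y}\bigr),
\end{equation}
where
$E=\frac CL\bigl(\Delta\operatorname{diag}(\omega_p^2+\omega_p'^2)+B^{\mathsf T}B+B'^{\mathsf T}B'\bigr)$.
By (ii) and $\Delta\le\sqrt L$,
\begin{equation}\label{eq:E}
0\le E\le\tfrac12I,\qquad \tr(\nabla^{\mathsf T}E\nabla)\le CL(\Delta/K+H).
\end{equation}

\emph{Step 3: a Gaussian comparison.} For a Hermitian matrix $y$ and $x\ge1$, put
$\Theta_x(y)=\int_\TT e^{-x|Y-y|^2/4}\,dY$. For $y\in\TT$, Laplace's method gives
$\Theta_x(y)=V(x)e^{O(1/x)}$. In general let $y_0$ be a nearest point of $\TT$ to
$y$, at distance $d$. Since $y-y_0$ is normal to $\TT$,
\begin{equation}\label{eq:normal}
|\ip{Y-y_0,y-y_0}|\le Cd\,|Y-y_0|^2\qquad(Y\in\TT).
\end{equation}
Thus $|Y-y|^2=d^2+(1+O(d))|Y-y_0|^2$, and for $d\le c$,
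\begin{equation}\label{eq:theta}
\Theta_x(y)=V(x)\exp\bigl(-xd^2/4+O(d+1/x)\bigr).
\end{equation}
For $d>c$ we have $\Theta_x(y)\le e^{-xd^2/4}$. It follows that
$\Theta_x(y)\le V(x)e^{C/x}$ for every $y$. Equivalently, the Laplace transform of
$e^{-x|Y|^2/4}dY$ is at most $V(x)e^{C/x}$ times that of the Gaussian law with
density proportional to $e^{-x|Y|^2/4}$ on the $k^2$-dimensional space of
Hermitian matrices.

Let $\LL$ be an $M\times M$ diagonal matrix with entries $L_i\asymp L$, and let
$0\le P<\LL$. Let $\mathcal Q$ be a quadratic polynomial with quadratic part
$-\frac14\ip{Y,(\LL-P)Y}$. Writing $e^{\ip{Y,PY}/4}$ as a Gaussian average of
exponentials of linear forms, we conclude that
\begin{equation}\label{eq:compare}
\int_{\TT^M}e^{\mathcal Q}\le e^{C/K}\prod_iV(L_i)\,
\det(I-\LL^{-1}P)^{-k^2/2}\,\max e^{\mathcal Q}.
\end{equation}
The maximum is over all $M$-tuples of Hermitian matrices.

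\emph{Step 4: the blocks of $G$.} Put $\LL=\operatorname{diag}(L_b)$ and
$\LL'=\operatorname{diag}(L'_{b'})$. Apply \eqref{eq:compare} to the unprimed
variables in \eqref{eq:integral}. By \eqref{eq:E} the determinant costs at most
$e^{C(\Delta/K+H)}$. Therefore
\[
\RR\le\frac{V(n)\,e^{C\Delta^2/K+CH}}{\prod_{b'}V(L'_{b'})}\,J,\qquad
J=\int_{\TT^M}e^{-\ip{Y',SY'}/4},
\]
where $\ip{y',Sy'}=\min_y\ip{\nabla(y,y'),(I-E)\nabla(y,y')}$. We have
$\frac g2S_0\le S\le S_0$. So $Q=S_0-S$ kills constants and satisfies
$0\le Q\le(1-\frac g2)\LL'$. We claim that
\[
\tau:=\tr(\LL'^{-1}Q)\le C(\Delta/K+H).
\]
Let $S_1$ be defined like $S$, but with $E=0$. Then
$\tr\LL'^{-1}(S_0-S_1)=\sum n_{bb'}^2/(L_bL'_{b'})-1$. The matrix
$(n_{bb'}/\sqrt{L_bL'_{b'}})$ has top singular value $1$, so this trace is its
squared Hilbert--Schmidt distance from the matrices of rank one. That is at most
$CH$.

Next let $v=\nabla(y,y')$ for the $y$ that minimizes $|v|$. This $y$ is a linear
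function of $y'$ with bounded operator norm. For $u$ constant on the blocks of
$G$ we have $u\perp v$, and so
\[
\ip{v+u,(I-E)(v+u)}\ge|v|^2+|u|^2-2\ip{v,Ev}-2\ip{u,Eu}\ge|v|^2-2\ip{v,Ev}.
\]
Hence $\tr(S_1-S)\le C\tr(\nabla^{\mathsf T}E\nabla)$, and the claim follows from
\eqref{eq:E}.

\emph{Step 5: the blocks of $G'$.} On $\TT^M$ we have $\ip{Y',\LL'Y'}=n$. So
replacing $S$ by $S+\LL'/n$ changes $J$ by a constant factor. Apply
\eqref{eq:compare} with $(1+1/n)\LL'$ and $P=\LL'-S$. The matrix $\LL'^{-1}P$ has
eigenvalues in $[0,1]$ and trace $1+\tau$, so
$J\le n^{C(1+\tau)}\prod V(L'_{b'})$. This proves the first assertion.

Now suppose $g\ge n^{-1/10}$. Put $\sigma=\ip{Y',S_0Y'}$, and let $\bar Y$ be the
weighted mean of the $Y'_{b'}$. The region $\sigma>n^{7/10}$ contributes at most
$\exp(-n^{3/5}/8)$ to $J$. Since $M\le\sqrt n$, this is less than
$n^{-1}\prod V(L'_{b'})/V(n)$.

In the remaining region, let $d$ be the distance from $\bar Y$ to $\TT$. Then
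$d^2\le\sigma/n$, and averaging \eqref{eq:normal} over the $Y'_{b'}$ gives
$d^2\le Cd(\sigma/n+d^2)$. So $d\le C\sigma/n$, and by \eqref{eq:theta},
\[
1\le V(n)^{-1}e^{C(1+\sigma^2)/n}\int_\TT e^{-n|\bar Y-u|^2/4}\,du .
\]
Insert this factor, and note that $\sigma+n|\bar Y-u|^2$ equals
$\sigma_u:=\sum L'_{b'}|Y'_{b'}-u|^2$. The region contributes at most
\[
\frac{e^{C/n}}{V(n)}\,\sup_{u\in\TT}\int_{\TT^M}
\exp\Bigl(-\frac{\sigma_u}4+\frac{\ip{Y',QY'}}4+\frac Cn\min(\sigma_u,n^{7/10})^2\Bigr).
\]
The measure $e^{-\sigma_u/4}dY'$ has mass $e^{O(1/K)}\prod V(L'_{b'})$. Let $\nu$
be its normalization, and apply H\"older's inequality with exponents $q=1+g/4$
and $q'=1+4/g\le5n^{1/10}$.

The eigenvalues of $q\LL'^{-1}Q$ are at most $1-g/4$, and $Q$ kills constants.
So \eqref{eq:compare} gives
\[
\ex_\nu e^{q\ip{Y',QY'}/4}\le\exp\bigl(C/K+C\tau\log(2/g)\bigr).
\]
It also gives $\ex_\nu e^{\sigma_u/8}\le e^{CM}$. Thus $\sigma_u\le CM+\zeta$ with
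$\zeta\ge0$ and $\nu(\zeta>x)\le e^{-x/8}$. Since
$q'\min(\zeta,n^{7/10})^2/n\le5n^{-1/5}\zeta$, we get
\[
\ex_\nu\exp\Bigl(\frac{Cq'}n\min(\sigma_u,n^{7/10})^2\Bigr)
\le e^{Cq'M^2/n}=e^{Cq'/K}.
\]
So $J\le V(n)^{-1}\prod V(L'_{b'})\exp(C/K+C\tau\log(2/g))$, as required.
\end{proof}

\subsection{Averaging over the Two Shuffles}\label{sec:average}

\begin{lemma}\label{lem:geometry}
There is a constant $x_0$ such that, for independent good $G$ and $G'$,
\begin{enumerate}
\item[\textup{(a)}] $\ex H\le C/K$;
\item[\textup{(b)}] $\pr(H>x)\le\exp(-cKx\log x)$ for $x\ge x_0$;
\item[\textup{(c)}] $\pr(H\le x,\ g<x^{-4})\le\exp(-cK^{1/10}x^2)$ for integers
$x_0\le x\le n^{1/40}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the \emph{free model} be a Poisson process of rate $\lambda$ on $[0,\infty)$.
The first $3n/4$ points of our model have bounded density relative to those of
the free model. Indeed the density is a Poisson probability at about $n/4$,
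divided by the Poisson$(n)$ probability at $n$. For good $G$ these points
determine the blocks and types of the top half of the deck. By reflection the
same holds for the bottom half. In (a) and (b) we split each count into its two
halves, so it is enough to treat the top half in the free model.

A sum of $\ell\ge2$ steps of the free model, taken modulo $1$, has a density that
differs from $1$ by at most
\[
\beta(\ell)=\sum_{j\ne0}\bigl(1+(2\pi j/\lambda)^2\bigr)^{-\ell/2}.
\]
This function is decreasing, $\beta(\ell)\le C\lambda/\sqrt\ell$, and
$\sum_{\ell\ge2}\beta(\ell)\le C\lambda^2$. Write
$n^{tt'}_{bb'}=|A_{b,t}\cap A'_{b',t'}|$, where $t=(m,j)$ and $t'=(m',j')$.

(a) Put $\varpi_t=e^{-\eps}\eps^{m-1}/m!$, so that $\sum_t\varpi_t=1$, and let
\[
\tilde n^{tt'}_{bb'}=n^{tt'}_{bb'}-|A_{b,t}|\,\varpi_{t'}/M.
\]
Neither $|A_{b,t}|$ nor $\varpi_t$ depends on $j$. So every entry occurring in
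$H$ is a signed sum of these centered counts, or of those with $G$ and $G'$
exchanged, multiplied by weights $\omega$. By the Cauchy--Schwarz inequality and
the factorial decay of $\varpi$, it suffices to show that
\begin{equation}\label{eq:var}
\ex\sum_{b,b'}(\tilde n^{tt'}_{bb'})^2\le Cn\,m'\varpi_t\varpi_{t'}.
\end{equation}

Consider the two-sided walk $(X'_p)_{p\in\mathbb Z}$ with exponential steps and
$X'_0$ uniform modulo $1$. Each card has block $b'$ and type $t'$ with probability
$\varpi_{t'}/M$. If we condition on card $0$ being the last in its cell, an event
of probability at least $\frac12$, we recover the free model up to a rotation of
the blocks. So at the cost of a factor $2$ we may use this stationary walk.

The block and type of card $p$ are $(b',t')$ or not according to the values of
$X'_{p-m'},\dots,X'_{p+m'}$. For two cards at distance $\ell\ge4m'$, the
covariance of these events is therefore at most
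$(\varpi_{t'}/M)^2\beta(\ell/2)$. Hence, given $G$ and with $A=A_{b,t}$,
\[
\ex\sum_{b'}(\tilde n^{tt'}_{bb'})^2\le Cm'\varpi_{t'}|A|
+\frac{C\varpi_{t'}^2}M\sum_{p,q\in A,\ q\ge p+4}\beta\Bigl(\frac{q-p}2\Bigr).
\]
Now average over $G$. Card $p$ has type $t$ with probability at most $2\varpi_t$.
There is at most one card of a given block and type in each unit of length, so
on average at most $C(1+y/\lambda)$ such cards follow $p$ within $y$ places. By
partial summation, the sum over $q$ has conditional mean at most
$C(\beta(2)+\lambda^{-1}\sum_\ell\beta(\ell))\le CM$. Summing over $p$ gives
\eqref{eq:var}.

(b) We first bound a single count $n^{tt'}_{bb'}$. Suppose card $p$ lies in
$A_{b,t}$. The cells after its own are independent of the past, so card $p+\ell$
lies in $A_{b,t}$ with conditional probability at most $u(\ell-m)$, where
\[
u(\ell)=\sum_{r\ge1}\pr\bigl(\text{Poisson}((rM-1)\eps)=\ell\bigr).
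\]
As a function of its mean, a Poisson probability is a unimodal density with
maximum at most $C(1+\ell)^{-1/2}$. Thus
$u(\ell)\le1/\lambda+C(1+\ell)^{-1/2}$ and
$\sum_{\ell\le y}u(\ell)\le2(y+1)/\lambda$. Partial summation gives, for $y\ge1$,
\[
\sum_\ell u(\ell)^2e^{-\ell/y}\le C(y/\lambda^2+\sqrt y/\lambda).
\]
Now count the $i$-tuples of cards in $A_{b,t}\cap A'_{b',t'}$ that follow the
first such card. Their gaps add up to at most $n$. Taking $y=n/i$ and using the
Cauchy--Schwarz inequality, we find for $K\le i\le n$ that
\[
\pr(n^{tt'}_{bb'}>i)\le e^{n/y}\Bigl(\sum_\ell u(\ell)^2e^{-\ell/y}\Bigr)^i
\le\bigl(C\sqrt{K/i}\bigr)^i.
\]

By (ii), $\sum_{b,b'}n^{tt'}_{bb'}\le Cn(\omega_t\omega_{t'})^{-10}$. Two uses of
the Cauchy--Schwarz inequality give
\begin{align*}
H&\le C+\frac C{L^2}\sum_{t,t'}(\omega_t\omega_{t'})^3\sum_{b,b'}(n^{tt'}_{bb'})^2\\
&\le C+C\sum_{t,t'}(\omega_t\omega_{t'})^{-2}
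\Bigl(\frac1{M^2}\sum_{b,b'}(n^{tt'}_{bb'}/K)^3\Bigr)^{1/2}.
\end{align*}
So $H^2\le C+C\operatorname{av}(n^{tt'}_{bb'}/K)^3$, where
$\operatorname{av}$ is a fixed weighted average over $(t,t',b,b')$. Since
$\operatorname{av}(n^{tt'}_{bb'}/K)\le1$, the terms with $n^{tt'}_{bb'}\le cKx$
add at most $c^2x^2$ to the average of the cubes. If $H>x\ge x_0$, the other
terms must add at least $1$. Markov's inequality and the tail bound prove (b).

(c) Normalize lengths in $\mathbb R^{2M}$ by the factor $M^{-1/2}$. If $g<x^{-4}$,
there is a vector $(y,y')$ of bounded length such that $y'$ has mean $0$ and
variance $1$, and $|\nabla(y,y')|^2\le Cx^{-4}n$.

Consider the Laplacian of the graph formed by the top quarter of the cards. Let
$\mathcal V$ be the span of its eigenvectors with eigenvalue below $L/16$. All
degrees are at least $L/8$, so $\dim\mathcal V\le C\sum n_{bb'}^2/L^2\le Cx$ when
$H\le x$. Our vector lies within $Cx^{-2}$ of $\mathcal V$. Hence there is a net
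of at most $(Cx^2)^{Cx}$ vectors, determined by $G$ and the top quarter of $G'$,
one of which has $\Var y'\ge\frac12$ and $|\nabla(y,y')|^2\le Cx^{-4}n$. Fix $G$,
the top quarter, and a vector of the net. Use the free model for the second
quarter of $G'$.

Put $r=\lceil K^{1/10}x^2\rceil$. Cut the second quarter into $2r$ runs of length
$\ell\asymp n/r$, and keep every second run. At least half of the kept runs must
be \emph{quiet}, meaning that they contribute at most $Cx^{-4}\ell$ to
$|\nabla(y,y')|^2$. Given the earlier kept runs, a kept run starts at a point
whose density modulo $1$ is at most $1+\beta(\ell)\le Cx$. We will show that a run
with a uniform start is quiet with probability $O(x^{-2})$. The probability in
(c) is then at most $(Cx^2)^{Cx}2^r(C/x)^{r/2}\le e^{-r}$.

Cut the circle into $M_1=Mx^2$ equal arcs. Since $\ell/M_1\ge n^{1/4}$, Chernoff's
bound shows that the run puts at least $c\ell/M_1$ points in every arc, except
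with probability $O(x^{-2})$. Fix such a run, and rotate it by $j/M_1$, with $j$
uniform modulo $M_1$. Let $\mathcal J$ be the set of $j$ that make it quiet.
Regard $y'$ as a step function on the circle. For $j,j_0\in\mathcal J$ the
triangle inequality gives
\[
\int_0^1\bigl|y'(v+(j-j_0)/M_1)-y'(v)\bigr|^2dv\le Cx^{-4}.
\]
The frequencies $0<|h|\le M/2$ carry at least $4/\pi^2$ of the variance of a step
function with $M$ equal steps. Average over $j\in\mathcal J$ and use Parseval's
identity. For some such $h$, at least half of the $j\in\mathcal J$ have
$h(j-j_0)/M_1$ within $Cx^{-2}$ of an integer. But $hj/M_1$ is uniform on a
subgroup of the circle of order at least $x^2$. So $|\mathcal J|\le Cx^{-2}M_1$.
\end{proof}

\emph{Proof of Proposition~\ref{prop:L2}(b).} Put
$X=\max(2,H,\min(g^{-1/4},n^{1/40}))$, and take $x_0$ to be an integer.
Lemma~\ref{lem:overlap} gives $\RR\le\exp(CX\log X)$. Lemma~\ref{lem:geometry}
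gives $\pr(X>x)\le2\exp(-cK^{1/10}x\log x)$ for integers $x\ge x_0$. Since $K$ is
large, $\ex[\RR;X>x_0]\le C/K$. On the event $X\le x_0$, both $H$ and $1/g$ are
bounded, so $\RR\le1+C(\Delta^2/K+H)$. By Lemma~\ref{lem:geometry}(a),
\[
\norm{\tilde\Lambda-1}_U^2=\ex\,\RR-1\le C\Delta^2/K\le C\Delta^2n/a^2.
\]
Finally, $\ex_U|\Lambda-\tilde\Lambda|\le2n^{-11}$. This completes the proof of
Theorem~\ref{thm:upper} as well. \qed

\section{No Method Does Better}

\emph{Proof of Theorem~\ref{thm:lower}.} We may assume that $x=a/\sqrt n$ is
small. Put $\chi(v)=1_{v=1}-1/k$, and define
\[
H_p=\sum_{q\le p}\chi(D(q))\,e^{2\pi\mathrm iaq/n},\qquad H^*=\max_p|H_p|.
\]
Under $U$ each half of $D$ has bounded density relative to $\mu$, so
$\ex_U(H^*)^2\le Cn$ by Doob's inequality. Also $\re H_n$ has variance of order
$n$ under $U$. Bolthausen's theorem \cite{Bolt} says that a sum
$\sum_qu_{\pi(q)}v_q$, with bounded terms, uniform $\pi\in S_n$ and variance of
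order $n$, is within $O(n^{-1/2})$ of a normal law in Kolmogorov distance. So any
interval of length $2\sqrt{xn}$ contains $\re H_n$ with $U$-probability
$O(\sqrt x)$.

Under $\pr_a$, use the description by labels, and resample the label $\ell_i$.
One letter of $D$ moves from a place $p$ to a place $p'$, and the letters in
between shift by one. This changes $H^*$ by at most $C(1+aH^*/n)$. It changes
$H_n$ by at most
\[
|e^{2\pi\mathrm iap/n}-e^{2\pi\mathrm iap'/n}|+CaH^*/n.
\]
Given $\ell_i$, the place $p$ has mean $(n\ell_i+i)/a+O(1)$ and variance at most
$n$. So both exponentials are within $Cx$ of $e^{2\pi\mathrm ii/n}$ in mean
square. The Efron--Stein inequality \cite{Steele} bounds a variance by half the
sum of the mean square changes under such resamplings. Thus
\[
\Var H^*\le Cn+Cx^2\ex(H^*)^2,\qquad \Var H_n\le Cx^2n+Cx^2\ex(H^*)^2 .
\]
As $x$ is small, the first inequality gives
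$\Var H^*\le Cn+Cx^2(\ex H^*)^2$.

If $\ex H^*\ge x^{-1/4}\sqrt n$, the event $H^*\ge\frac12x^{-1/4}\sqrt n$ has
probability $1-O(\sqrt x)$ under $\pr_a$ and $O(\sqrt x)$ under $U$. Otherwise
$\Var H_n\le Cx^{3/2}n$. Then the same is true of the event that $\re H_n$ lies
within $\sqrt{xn}$ of its mean under $\pr_a$. \qed

\section{The Usual Ways to Deal}

\subsection{Counting Neighbors}

\emph{Proof of Theorem~\ref{thm:sharp}.} The upper bounds come from
Theorem~\ref{thm:upper}. By \eqref{eq:mono} it is enough to prove the lower bounds
for $a\ge C_1\Delta\sqrt n$.

We test with sums $T$ of a bounded function of $(D(p),D(p+1))$. A transposition
changes $T$ by $O(1)$, so Azuma's inequality gives
$\ex_U(T-\ex_UT)^4\le Cn^2$. By H\"older's inequality, every function $h$
satisfies
\begin{equation}\label{eq:test}
|\ex_U[h\,(T-\ex_UT)]|^2\le Cn\,\norm h_U\,\ex_U|h|.
\end{equation}
So if $\norm h_U\le C\sigma$ and the left side is at least $cn\sigma^2$, then
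$\ex_U|h|\ge c\sigma$. When we use this with $h=\tilde\Lambda-1$, the error
$n^{-10}$ in Proposition~\ref{prop:L2}(b) is negligible.

The mean of $T$ can be found exactly. Put $x_t=1-t/a$, and sum over the possible
differences of two labels. Position $i'$ of $D'$ comes immediately after position
$i$ in the sorted list with probability $q(j)$, where $j\equiv i'-i\pmod{n+1}$ and
\[
q(j)=\frac1a\sum_{t=0}^{a-1}x_{t+1}^{\,j-1}x_t^{\,n-j}\qquad(1\le j\le n).
\]
Its differences are
\begin{align*}
q(j)-q(j+1)&=a^{-2}\textstyle\sum_tx_{t+1}^{\,j-1}x_t^{\,n-j-1},\\
q''(j):=q(j-1)-2q(j)+q(j+1)&=a^{-3}\textstyle\sum_tx_{t+1}^{\,j-2}x_t^{\,n-j-1}.
\end{align*}
Both are nonnegative. Put $r=\min(a,n)$. For $j\le\min(a,n-1)$, the terms with
$t<\max(1,\lfloor a/n\rfloor)$ show that they are at least $c/(ar)$ and
$c/(a^2r)$ respectively. Also $\sum_jq''(j)\le C/a^2$; this follows by telescoping
if $a\le n$, and term by term if $a\ge n$. We arrange the positions on a circle of
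length $n+1$, with a blank at $0$.

(a) Here $\Delta\asymp d$. Let $T=\sum_p\sin\frac{2\pi}k(D(p+1)-D(p))$, so that
$\ex_UT=0$. Let $A_i(j)$ be the sum of $\sin\frac{2\pi}k(v-D'(i))$ over the $j$
letters $v$ that follow position $i$ in the periodic extension of $D'$. The
function $A_i$ is nonnegative, has period $kd$, and vanishes at $kd-1$ and $kd$.
It reaches the height $d\sin(2\pi/k)$ by steps of size at most $1$, so its sum
over a period is at least $cd^2$. Partial summation gives
\[
\ex_aT=\sum_{i=1}^n\sum_{j=1}^{n-1}A_i(j^*)\bigl(q(j)-q(j+1)\bigr),
\]
where $j^*=j$ before the blank is reached and $j^*=j-1$ from then on. Since
$r\ge kd$, we get $\ex_aT\ge cnd/a$. Apply \eqref{eq:test} with
$\sigma=d\sqrt n/a$ and with $h=\Lambda-1$ or $\tilde\Lambda-1$.

(b) Constants may now depend on $\Delta$. Let $T=\sum_pf(D(p))\cdot f(D(p+1))$.
Put $v_i=f(D'(i))$ and $v_0=0$, and let
\[
\mathcal W(j)=\sum_{i\bmod n+1}|v_{i+1}+\dots+v_{i+j}|^2 .
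\]
The second difference of $\mathcal W$ at $j$ is $2\sum_iv_i\cdot v_{i+j}$. The
values of $\mathcal W$ at $0$, $1$, $n$ and $n+1$ do not depend on $D'$. Summing
by parts twice shows that $\ex_aT$ is
$\frac12\sum_{j=2}^{n-1}\mathcal W(j)q''(j)$ plus a term that does not depend on
$D'$.

If $D'$ is chosen uniformly at random, then $D$ is uniform. Let
$\overline{\mathcal W}$ be the mean of $\mathcal W$ for that choice. Then
$\overline{\mathcal W}(j)\ge cnj$ for $2\le j\le n/2$, while our $D'$ has
$\mathcal W(j)\le Cn\Delta^2$. So for large $n$,
\[
\ex_UT-\ex_aT=\frac12\sum_{j=2}^{n-1}\bigl(\overline{\mathcal W}(j)-\mathcal W(j)\bigr)q''(j)
\ge\frac n{a^2}(cr-C\Delta^2)\ge\frac{cnr}{a^2}.
\]
For $a\le a_0$, \eqref{eq:test} now gives $\norm{\pr_a-U}\ge c\sqrt n/a$. This is
what we need there, since $a_0\le Cn$ and $\kbar\le C\sqrt n$.

For $a\ge a_0$, let $h$ be the average of $\Lambda-1$ over $D$ and its reverse.
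Reversal fixes $T$ and changes the sign of $c_1$. So Proposition~\ref{prop:L2}(a)
gives $\norm h_U\le Cn^{3/2}/a^2$, and \eqref{eq:test} gives
\[
2\norm{\pr_a-U}\ge\ex_U|h|\ge cn^{3/2}/a^2.
\]
By Theorem~\ref{thm:upper} we also have
$\norm{\pr_a-U}\ge\kbar/a-Cn^{3/2}/a^2$. A convex combination of these two bounds
finishes the proof. \qed

\subsection{Bridge with a Large Deck}

Let $k\ge3$. Theorem~\ref{thm:sharp}(a) gives $\kbar\asymp\sqrt n$ for cyclic
dealing. For back-and-forth dealing, $\kbar$ is smaller by a factor of $s$ when
$s$ is odd, and it is zero when $s$ is even \cite{CH,BS}. For odd $s$, the
variation distances therefore have the following orders.

\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
Method&$a\le\sqrt n$&$\sqrt n\le a\le n$&$n\le a\le n^2$&$a\ge n^2$\\\hline
Ordered ($d=s$)&$1$&$1$&$\min(1,n^{3/2}/a)$&$n^{3/2}/a$\\
Cyclic ($d=1$)&$1$&$\sqrt n/a$&$\sqrt n/a$&$\sqrt n/a$\\
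Back-and-forth&$1$&$\sqrt n/a$&$n^{3/2}/a^2$&$1/(a\sqrt n)$\\\hline
\end{tabular}
\end{center}

The first of the two gains found in \cite{CH} is there from the start: cyclic
dealing saves $\log_2s+O(1)$ shuffles over ordered dealing. The second arrives
late. Back-and-forth dealing gains only a bounded factor until $a$ passes $n$,
and it gains a factor of order $s$ only when $a$ reaches the order of $n^2$. This
agrees with the trend of the Monte Carlo table in \cite{CH}.

We can also say when the first-order estimate $\kbar/a$ becomes reliable. Its
relative error is $O(n/a)$ for cyclic dealing and $O(n^2/a)$ for back-and-forth
dealing. In the second case it has the wrong order of magnitude for
$\sqrt n\le a=o(n^2)$.

\section{Two Remaining Questions}

\begin{enumerate}
\item \textbf{Can an uneven method make the bias decay faster just after mixing?}

Theorem~\ref{thm:lower} shows that no method mixes earlier than cyclic dealing by
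more than $O(1)$ shuffles. But we have proved the finer bound
$\norm{\pr_a-U}\ge c\sqrt n/a$, for $\sqrt n\le a\le n$, only for methods of
bounded unevenness and for those in Theorem~\ref{thm:sharp}(a). We expect it to
hold for all methods.

\item \textbf{What happens for other games?}

Our constants depend on the number of players and are too large to say anything
numerical about 52 cards. We have not treated unequal hands, a growing number of
players, or the fixed source problem of \cite{CH}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABK} N.~Alon, K.~Berman, and D.~Kleitman, On a problem in shuffling,
\emph{J. Combin. Theory Ser. A} \textbf{91} (2000) 5--14.

\bibitem{ADS} S.~Assaf, P.~Diaconis, and K.~Soundararajan, A rule of thumb for
riffle shuffling, \emph{Ann. Appl. Probab.} \textbf{21} (2011) 843--875.

\bibitem{BS} M.~Bal\'azs and D.~Z. Szab\'o, Comparing dealing methods with
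repeating cards, arXiv:1208.0695.

\bibitem{BD} D.~Bayer and P.~Diaconis, Trailing the dovetail shuffle to its lair,
\emph{Ann. Appl. Probab.} \textbf{2} (1992) 294--313.

\bibitem{Bolt} E.~Bolthausen, An estimate of the remainder in a combinatorial
central limit theorem, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{66} (1984)
379--386.

\bibitem{Chen} K.-T. Chen, Integration of paths, geometric invariants and a
generalized Baker--Hausdorff formula, \emph{Ann. of Math.} \textbf{65} (1957)
163--178.

\bibitem{CH} M.~A. Conger and J.~Howald, A better way to deal the cards,
\emph{Amer. Math. Monthly} \textbf{117} (2010) 686--700.

\bibitem{CV1} M.~Conger and D.~Viswanath, Riffle shuffles of decks with repeated
cards, \emph{Ann. Probab.} \textbf{34} (2006) 804--819.

\bibitem{CV2} M.~Conger and D.~Viswanath, Shuffling cards for blackjack, bridge,
and other card games, arXiv:math/0606031.

\bibitem{DF} P.~Diaconis and J.~Fulman, \emph{The Mathematics of Shuffling
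Cards}, American Mathematical Society, Providence, RI, 2023.

\bibitem{HNW} Y.~Han and J.~Niles-Weed, Approximate independence of permutation
mixtures, arXiv:2408.09341.

\bibitem{Isaev} M.~Isaev, Asymptotic behavior of the number of Eulerian
orientations of graphs, arXiv:1110.2598.

\bibitem{IMZ} M.~Isaev, B.~D. McKay, and R.-R. Zhang, Cumulant expansion for
counting Eulerian orientations, arXiv:2309.15473.

\bibitem{JKY} S.~Janson, T.~Konstantopoulos, and L.~Yuan, On a representation
theorem for finitely exchangeable random vectors, arXiv:1410.1777.

\bibitem{Rio} E.~Rio, Moment inequalities for sums of dependent random variables
under projective conditions, \emph{J. Theoret. Probab.} \textbf{22} (2009)
146--163.

\bibitem{Steele} J.~M. Steele, An Efron--Stein inequality for nonsymmetric
statistics, \emph{Ann. Statist.} \textbf{14} (1986) 753--758.

\end{thebibliography}

\end{document}
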